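\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{MainThm}{Theorem}
\renewcommand{\theMainThm}{\Alph{MainThm}}
\newtheorem{MainCor}[MainThm]{Corollary}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\scl}{\mathrm{scl}}
\newcommand{\id}{\mathrm{id}}

\title{Free-by-surface groups which do not virtually split}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $n \geq 5$ we construct an extension of a closed surface group by the free group $F_n$ which splits over no subgroup of finite index. This gives a negative answer to the analogue for free groups of Mess's question on multisections of surface bundles. For large $n$ the base may have genus two. We deduce this from a general theorem: once two trivial handles are added to the base, a single homology class decides whether a given extension with finitely generated kernel is a quotient of a free-by-surface group.
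\end{abstract}
\maketitle

\section{Introduction and statement of results}

Write $\Sigma_h$ for the closed oriented surface of genus $h$, and
$$\Gamma_h := \langle a_1, b_1, \ldots, a_h, b_h \mid [a_1,b_1] \cdots [a_h,b_h] \rangle$$
for its fundamental group. By a \emph{free-by-surface group} we mean an extension
$$1 \lra F_n \lra G \overset{\pi}\lra \Gamma_h \lra 1$$
with $F_n$ free of finite rank $n \geq 2$. It is determined by a homomorphism $\Gamma_h \to \Out(F_n)$, or equally by a fibration over $\Sigma_h$ whose fibre has the homotopy type of a finite connected graph. The extension \emph{virtually splits} if $\pi$ has a section over some subgroup of finite index, that is, if the fibration acquires a section over a finite cover of $\Sigma_h$.

Mess \cite[Problem 2.17]{Kirby} asked whether such a virtual section always exists when the fibre is a closed surface. In that setting there are bundles with no section \cite{Hillman}, and Chen--Salter \cite{CS} showed that the universal bundle of genus at least four has no virtual section. We consider the same question for free groups. Here the answer is positive if $n=2$, because $\Out(F_2)$ is virtually free. It is also positive if $h=1$, because Bestvina--Feighn--Handel \cite{BFH} proved that every abelian subgroup of $\Out(F_n)$ has a subgroup of finite index which lifts to $\Aut(F_n)$. We know of no earlier example, of any rank or genus, in which it is negative.

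\begin{MainThm}\label{thm:A}
Let $n \geq 5$. For every sufficiently large $h$ there is an extension of $\Gamma_h$ by $F_n$ which does not virtually split.
\end{MainThm}

Rational homology gives no immediate obstruction: the fibre has Euler characteristic $1-n \neq 0$, so the Becker--Gottlieb transfer \cite{BG} splits $\pi$ on rational homology. Instead we begin with an extension
\begin{equation}\label{eq:E}
1 \lra Q \lra E \lra \Gamma_h \lra 1
\end{equation}
whose kernel is not free, and which fails to split virtually by the Milnor--Wood inequality. We then look for a free-by-surface group $G$ which \emph{dominates} $E$, in the sense that there is a surjection $G \to E$ commuting with the maps to $\Gamma_h$. A virtual section of $G$ would give one of $E$.

This raises the question of which extensions can be dominated. Choose lifts $\bar a_i, \bar b_i \in E$ of the generators and put $q = \prod_i [\bar a_i, \bar b_i] \in Q$. The class
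$$o(E) := [q] \in Q/[Q,E] = H_1(Q;\bZ)_{\Gamma_h}$$
does not depend on the lifts.

\begin{MainThm}\label{thm:B}
In (\ref{eq:E}), suppose that $Q$ is finitely generated, that $h \geq 2$, and that $a_1, b_1, a_2, b_2$ lie in the kernel of the outer action $\Gamma_h \to \Out(Q)$. Then for all sufficiently large $n$, the group $E$ is dominated by an extension of $\Gamma_h$ by $F_n$ if and only if
$$(n-1) \cdot o(E) = 0.$$
\end{MainThm}

Every extension satisfies the hypothesis on the outer action after it is pulled back along the map $\Sigma_{h+2} \to \Sigma_h$ which collapses two handles, and this does not change $o(E)$. One handle would not be enough (Remark \ref{rem:sharp}). The factor $n-1$ is the one found by Bridson--Vogtmann \cite{BV} for abelian quotients of $F_n$; the content of the theorem is that a non-abelian $Q$ contributes no further obstruction. By following the ranks through the proof we obtain the following.

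\begin{MainCor}\label{cor:C}
Let $\omega \in H^2(\Gamma_2;\bR)$ be dual to the fundamental class. There is a constant $C$ such that for all integers $k \geq 1$ and $n \geq Ck$ there are an extension $\pi : G \to \Gamma_2$ with kernel $F_n$ and a homomorphism $f : G \to \Gamma_2$ satisfying
$$f^*\omega = k \cdot \pi^*\omega.$$
If $k \geq 2$ this extension does not virtually split. In particular, for $n \geq 2C$ the conclusion of Theorem \ref{thm:A} holds for every $h \geq 2$.
\end{MainCor}

Our arguments do not cover the ranks $3$ and $4$, and they do not apply to closed surface fibres. We give two applications, and then describe the method.

\subsection{The Gromov norm of the transfer}\label{sec:norm}

For $G$ as in Corollary \ref{cor:C}, every class in $H_2(G;\bR)$ lying over $[\Sigma_2]$ has Gromov norm \cite{Gromov} at least $k\|[\Sigma_2]\| = 4k$. The transfer $H_2(\Gamma_2;\bR) \to H_2(G;\bR)$ can therefore have operator norm at least $(n-1)\lfloor n/C \rfloor$, which is quadratic in the Euler characteristic of the fibre. By contrast, the norm of the transfer of a finite covering is at most its degree.

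\subsection{Bundles of 3-manifolds}\label{sec:3mfld}

Let $M_n = \#^n (S^1 \times S^2)$. For every $n \geq 5$ there is a smooth $M_n$-bundle over a closed surface which has no section over any finite cover of the base. For $n \geq 2C$ there is such a bundle over $\Sigma_2$ which moreover has no flat structure whose holonomy preserves a Borel probability measure on the fibre, even if the holonomy is only required to act by homeomorphisms. In particular it has no volume-preserving flat connection.

\subsection{Relation to other constructions}

Theorem \ref{thm:B} resembles the stable descriptions of moduli spaces of graphs \cite{Galatius} and of surfaces in a background space \cite{CM}, in that a non-abelian problem becomes homological when the fibre is large. Those spaces are stabilised at a base point or a boundary, and a family without a section has neither. Each generator which we add to the fibre therefore brings a new error into the surface relation, and the total error grows linearly with the rank.

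We show that $l$ new generators can absorb an error of order $l^2$ using a bounded number of commutators. To do so we transplant to free groups the description of local systems by triples of flags. This is due to Fock--Goncharov \cite{FG}, and over skew fields to Goncharov--Kontsevich \cite{GK}; see also \cite{GMN}. It leaves behind triangular automorphisms, whose commutator length we bound independently of the rank. Bounds of this kind for matrices, and the use of commuting blocks to shorten products of commutators, appear in work of Dennis--Vaserstein \cite{DV} and Burago--Ivanov--Polterovich \cite{BIP}.

\subsection{Outline}

Section \ref{sec:frames} turns domination into an equation in $\Aut(F_n)$ and establishes the basic estimates for commutator length. Theorem \ref{thm:A} is proved in Section \ref{sec:A}, using flags of length two. Section \ref{sec:det} introduces a determinant, which accounts for the condition in Theorem \ref{thm:B}. Section \ref{sec:B} contains the quadratic estimate and the proof that the condition is sufficient. Corollary \ref{cor:C} and the applications are deduced in Section \ref{sec:app}.

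\section{Frames and commutator length}\label{sec:frames}

We write $[x,y] = xyx^{-1}y^{-1}$, $x^p = p^{-1}xp$ and $c_g(x) = gxg^{-1}$, and we compose automorphisms from right to left. The \emph{commutator length} $\cl_H(g)$ is the least number of commutators in the group $H$ with product $g$, and is infinite if $g \notin [H,H]$. It is subadditive, and is invariant under conjugation and inversion. For $g \in [H,H]$ we put
$$\scl_H(g) := \lim_{m \to \infty} \cl_H(g^m)/m = \inf_{m \geq 1} \cl_H(g^m)/m.$$
We will often use that a commutator in one subgroup times a commutator in a second subgroup is again a commutator, provided the two subgroups commute.

\subsection{Free covers}

A \emph{free cover} of $Q$ is a surjection $\rho : N \to Q$ from a free group of finite rank. An automorphism $\alpha$ of $N$ \emph{lifts} an automorphism $\varphi$ of $Q$ if $\rho\alpha = \varphi\rho$. We write $\Aut(N,\rho)$ for the group of lifts of the identity.

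\begin{lem}\label{lem:dominate}
Let $E$, $\bar a_i$, $\bar b_i$ and $q$ be as in the introduction, and let $\rho : N \to Q$ be a free cover of rank at least two. Suppose that $\alpha_i, \beta_i \in \Aut(N)$ lift conjugation by $\bar a_i, \bar b_i$, and that
$$[\alpha_1,\beta_1] \cdots [\alpha_h,\beta_h] = c_{\tilde q}$$
for some $\tilde q \in \rho^{-1}(q)$. Then $E$ is dominated by an extension of $\Gamma_h$ by $N$.
\end{lem}
\begin{proof}
The $\alpha_i$ and $\beta_i$ define a homomorphism $\Gamma_h \to \Out(N)$. Let $G$ be the pullback of $\Aut(N) \to \Out(N)$ along it. As $N$ has trivial centre, $G$ is an extension of $\Gamma_h$ by $N$. It is presented by adjoining to $N$ generators $A_i, B_i$ which act on $N$ by $\alpha_i, \beta_i$ and satisfy $\prod_i [A_i,B_i] = \tilde q$. Hence $\rho$ extends to a surjection $G \to E$ sending $A_i, B_i$ to $\bar a_i, \bar b_i$.
\end{proof}

\subsection{Frames}

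Fix a free cover $\rho : P \to Q$. Let $P_l := P * \langle u_1, \ldots, u_l \rangle$, and extend $\rho$ by $\rho(u_i) = 1$. We define
$$W_l = W_l(P) := \{\alpha \in \Aut(P_l,\rho) \mid \alpha|_P = \id\}.$$
Acting on disjoint sets of the $u_i$ gives homomorphisms $* : W_l \times W_{l'} \to W_{l+l'}$, and in particular inclusions $W_l \subset W_{l+1}$. We write $\alpha^{*j}$ for the $j$-fold block sum of $\alpha$. Permuting the blocks as well gives an inclusion of the wreath product $W_l \wr S_d$ into $W_{ld}$. For $\alpha \in W_l$ we put
$$\|\alpha\| := \cl_{W_{l+1}}(\alpha),$$
so that one spare generator is allowed.

A \emph{frame} is a tuple $v = (v_1, \ldots, v_l)$ of elements of $\ker \rho$ which, together with a basis of $P$, forms a basis of $P_l$. The standard frame is $u = (u_1, \ldots, u_l)$. For frames $v$ and $v'$ there is a unique element of $W_l$ taking $v$ to $v'$, and we write $d(v,v')$ for its norm. The function $d$ is symmetric and satisfies the triangle inequality.

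\begin{defn}
Let $v$ be a frame. A tuple $v'$ is a \emph{transvection} of $v$ if it is obtained by multiplying one entry, on the left or on the right, by an element of $\ker\rho$ in the subgroup generated by $P$ and the other entries. It is \emph{unitriangular} over $v$ if, for some total order $\prec$ on the indices,
$$v'_i = s_i v_i s'_i \quad\text{with}\quad s_i, s'_i \in \ker\rho \cap \langle P, v_j \mid j \prec i \rangle.$$
In both cases $v'$ is a frame, and we use the same terms for the automorphism taking $v$ to $v'$.
\end{defn}

\begin{lem}\label{lem:triangular}
A transvection has norm at most $1$, and a unitriangular automorphism has norm at most $3$.
\end{lem}
\begin{proof}
The transvection $v_i \mapsto v_i w$ equals $[A^{-1},B]$, where $A$ sends $v_i$ to $v_i u_{l+1}$, $B$ sends $u_{l+1}$ to $u_{l+1}w$, and each fixes the other entries of $(v,u_{l+1})$. A left transvection is conjugate to a right one by inverting $v_i$.

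Now let $\theta(v_i) = s_i v_i s_i'$ be unitriangular. After renumbering, we may suppose that $\prec$ is the usual order. Put $V_i = \langle P, v_1, \ldots, v_i\rangle$, let $S \in W_l$ be the cyclic shift $v_i \mapsto v_{i+1}$, $v_l \mapsto v_1$, and set
$$\varphi = \theta S, \qquad w_i = \varphi^{i-1}(v_1) \quad (1 \leq i \leq l).$$
As $\varphi(V_{i-1}) \subset V_i$ for $i \leq l$, induction gives $w_i = r_i v_i r'_i$ with $r_i, r'_i \in \ker\rho \cap V_{i-1}$. Thus $w$ is a frame and $V_i = \langle P, w_1, \ldots, w_i \rangle$. We have $\varphi(w_i) = w_{i+1}$ for $i<l$, while
$$\varphi(w_l) = \varphi(r_l)s_1 \cdot w_1 \cdot s'_1\varphi(r'_l).$$
The two outer factors lie in $\ker\rho$ and in $\varphi(V_{l-1}) = \langle P, w_2, \ldots, w_l\rangle$. Hence $\varphi = TS'$, where $T$ is a product of two transvections and $S'$ is the cyclic shift of $w$. Since $S'$ is conjugate to $S$ in $W_l$, the element $\theta = T \cdot S'S^{-1}$ has norm at most $3$.
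\end{proof}

For $p_1, \ldots, p_l \in P$ let $D(p_1, \ldots, p_l) \in W_l$ be the \emph{diagonal} automorphism $u_i \mapsto u_i^{p_i}$. This defines a homomorphism $D : P^l \to W_l$. If every $p_i$ lies in $\ker \rho$ then $D(p_1, \ldots, p_l)$ is unitriangular.

\subsection{Wreath products}

For $d \geq 3$, let $\sigma_d \in S_d$ be the cycle $(1\,2 \cdots d)$ if $d$ is odd, and the cycle $(2\,3\cdots d)$ if $d$ is even.

\begin{lem}\label{lem:wreath}
For any group $H$, the following hold in $H \wr S_d$.
\begin{enumerate}[(i)]
\item $(g_1, \ldots, g_d)$ is the product of $(g_1 \cdots g_d, 1, \ldots, 1)$ and a commutator.
\item If $\cl_H(g) \leq d$ then $(g,1,\ldots,1)$ is a product of two commutators.
\item If $d \geq 3$ and $\cl_H(g'g^d) \leq d/2$, then $\sigma_d^{\pm 1} \cdot (g'g, g, \ldots, g)$ is a commutator.
\end{enumerate}
\end{lem}
\begin{proof}
For (i), put $g = g_1 \cdots g_d$ and let $y$ be the tuple of partial products of $(g^{-1}g_1, g_2, \ldots, g_d)$. The last entry of $y$ is $1$, so $(g^{-1}g_1, g_2, \ldots, g_d) = (y')^{-1}y$ for a cyclic shift $y'$ of $y$. This is a commutator. Part (ii) follows by taking the $g_i$ to be commutators.

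For (iii), we first note that $\sigma_d$ is a product of two $d$-cycles. If $d$ is odd it is the square of $\sigma_d^{(d+1)/2}$. If $d$ is even it is conjugate to $(1\,2\,3\cdots d)(2\,1\,3\cdots d)$, which fixes $2$ and permutes the other points cyclically. So $\sigma_d$ is the commutator of a $d$-cycle with another permutation. This pair defines a connected $d$-fold cover $T'$ of the one-holed torus $T$, with one boundary component for each orbit of $\sigma_d$. As $\chi(T') = -d$ and there are at most two orbits, $T'$ has genus at least $d/2$.

By hypothesis there is then a principal $H$-bundle over $T'$ with the following boundary monodromy: $g'g^d$ if $d$ is odd, and $g'g$ and $g^{d-1}$ on the components of degrees $1$ and $d-1$ if $d$ is even. Viewed over $T$, its fibre is a free $H$-set with $d$ orbits, so it defines a homomorphism $\pi_1(T) \to H \wr S_d$. The image of the boundary is a commutator. It has the same cycle type as $\sigma_d^{\pm1} \cdot (g'g,g,\ldots,g)$, and the products along corresponding cycles are conjugate in $H$. The two elements are therefore conjugate in $H \wr S_d$.
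\end{proof}

\section{Central products and proof of Theorem \ref{thm:A}}\label{sec:A}

For $h \geq 1$ let $\tilde\Gamma_h$ be the group generated by the $a_i$ and $b_i$, subject to $\nu = \prod_i [a_i,b_i]$ being central. This is the central extension of $\Gamma_h$ by $\bZ = \langle \nu \rangle$ with Euler number one. Given a central element $z$ of a group $Q$, define
$$E(z,h) := (Q \times \tilde\Gamma_h)/\langle (z,\nu^{-1}) \rangle.$$
This is an extension of $\Gamma_h$ by $Q$. The evident lifts of the generators centralise $Q$, and for them $q=z$. The next lemma is a form of the Milnor--Wood inequality \cite{Milnor58, Wood}.

\begin{lem}\label{lem:MW}
If $z \in [Q,Q]$ and $E(z,h)$ virtually splits, then $\scl_Q(z) \leq h$.
\end{lem}
\begin{proof}
Suppose there is a section over a subgroup of index $m$. This subgroup is a surface group of genus $h' = m(h-1)+1$. Euler numbers are multiplicative in covers, so lifts $a'_i, b'_i \in \tilde\Gamma_h$ of its standard generators satisfy $\prod_i [a'_i,b'_i] = \nu^m$. The section sends these generators to $x_ia'_i$ and $y_ib'_i$ for some $x_i, y_i \in Q$, and so $\prod_{i=1}^{h'} [x_i,y_i] \cdot z^m = 1$. Thus $\scl_Q(z) \leq h'/m \leq h$.
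\end{proof}

By Lemma \ref{lem:dominate}, to dominate $E(z,h)$ it is enough to write conjugation by a lift of $z$ as a product of $h$ commutators in $\Aut(P_l,\rho)$. We first show that when $P$ has rank two this conjugation amounts to $l+1$ diagonal copies of $z$.

\begin{lem}\label{lem:convert}
Let $P = \langle x,y \rangle$ have rank two, let $l \geq 3$, and let $\zeta \in P$ have central image in $Q$. Put $t = u_1\zeta$. Then
$$c_t \cdot D(\zeta^{l+1},1,\ldots,1)$$
has commutator length in $\Aut(P_l,\rho)$ bounded by a constant depending only on $l$.
\end{lem}
\begin{proof}
Write $\alpha \sim \beta$ if the commutator length of $\alpha\beta^{-1}$ is bounded in terms of $l$. This relation is compatible with products having a bounded number of factors, and it holds between conjugate elements. As $l \geq 3$, Lemma \ref{lem:triangular} shows that $T \sim 1$ for any transvection $T$ which involves only two of the $u_i$.

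Consider the basis $t, x, y, u_2, \ldots, u_l$ of $P_l$. For a member $b \neq t$ of this basis, let $C_b$ send $b$ to $tbt^{-1}$ and fix the other members. As $\rho(t)$ is central, $C_b$ lies in $\Aut(P_l,\rho)$. The automorphism $c_t$ is the product of these $l+1$ elements, so it suffices to prove that $C_b \sim D(\zeta^{-1},1,\ldots,1)$ for each $b$.

If $b = u_i$ then $C_b$ fixes $P$ and $u_1$, and it sends $u_i$ to $u_1 \cdot \zeta u_i \zeta^{-1} \cdot u_1^{-1}$. It is thus the product of two transvections involving only $u_1$ and $u_i$ with a conjugate of $D(\zeta^{-1},1,\ldots,1)$.

If $b = x$, define elements of $\Aut(P_l,\rho)$ by
$$T : u_2 \mapsto u_2[x,t], \qquad\qquad \gamma : x \mapsto u_2x, \quad u_2 \mapsto u_2^{-1},$$
with the other members of the basis fixed. Then $T$ is a transvection in $W_2$ and $\gamma$ is an involution. The composite $\gamma T C_x \gamma$ sends $u_2$ to $tu_2t^{-1}[t,x]$ and fixes the other members of the basis, so
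$$\gamma T C_x \gamma = C_{u_2}T^{-1}.$$
Hence $C_x \sim C_{u_2}$. The case $b=y$ is the same.
\end{proof}

Using diagonal automorphisms alone, each commutator in $W_l$ accounts for $l$ commutators in $P$, which falls short of $l+1$. The next proposition raises this rate to $l+2$.

\begin{prop}\label{prop:ribbon}
Let $l \geq 3$ and $m \geq 1$. If $\cl_P(g) \leq (l+2)m-2$, then
$$\cl_{W_l}(D(g,1,\ldots,1)) \leq m+10.$$
\end{prop}
\begin{proof}
Write $g = g_1g_3g_4\cdots g_l$ with $\cl_P(g_1) \leq 4m-2$ and $\cl_P(g_i) \leq m$ for $i \geq 3$. We first deal with $g_1$, working in $W_2$. Define
$$\psi : (u_1,u_2) \mapsto (u_2,u_1^{-1}), \qquad \eta : (u_1,u_2) \mapsto (u_1,u_2u_1^{-1}), \qquad \iota = \psi^2.$$
The involution $\iota$ commutes with $\psi$ and with diagonal automorphisms, and conjugation by $\psi$ exchanges the two diagonal entries. Direct calculation gives
\begin{equation}\label{eq:faces}
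(\psi\eta)^3 = 1, \qquad D(p,p'^{-1}) \cdot \psi^{-1} \cdot \iota D(p',p^{-1}) \cdot \psi^{-1} = 1
\end{equation}
for all $p,p' \in P$. The first relation expresses $\psi = \psi^{-3}$ as a product of three conjugates of $\eta$, so $\|\iota\| \leq 6$.

Choose a trivalent ribbon graph $Y$ which is a spine of the surface of genus $m$ with one boundary component. It has $4m-2$ vertices and $6m-3$ edges. The surface is the union of a hexagon for each vertex and a rectangle for each edge, with the rectangles attached to alternate sides of the hexagons. Suppose given an element $p_e \in P$ for every \emph{oriented} edge $e$; no relation is imposed between $p_e$ and the element $p_{\bar e}$ of the reversed edge.

Label the sides of each hexagon, read anticlockwise, by $\psi$ where a rectangle is attached and by $\eta$ elsewhere. The two free sides of a rectangle correspond to the two orientations $e, \bar e$ of an edge. Read anticlockwise, label them by $D(p_e,p_{\bar e}^{-1})$ and $\iota D(p_{\bar e},p_e^{-1})$, choosing arbitrarily which one receives $\iota$. By (\ref{eq:faces}) the product of the labels around every face is trivial. The product $\beta$ of the labels around the boundary of the surface is therefore a product of $m$ commutators in $W_2$.

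The automorphisms which fix $u_1$ and multiply $u_2$ on both sides by elements of $\ker\rho \cap \langle P,u_1\rangle$ form a group. It contains $\eta$, and is normalised by $\iota$ and by the diagonal automorphisms. Collecting terms, we obtain
$$\beta = \theta \cdot \iota \cdot D(A,B), \qquad A = \prod_e p_e, \qquad B = \prod_e p_{\bar e}^{-1},$$
where $\theta$ is unitriangular and both products run over the oriented edges in their order along the boundary.

We now choose the $p_e$. Regard them as letters, and glue two polygons whose sides spell the words $A$ and $B$. Each letter occurs once in $A$ and once, inverted, in $B$, so the result is a closed connected orientable surface $S$ with $2$ faces and $12m-6$ edges. Each polygon has one corner for every corner of $Y$. The gluing identifies a corner of one polygon with the corners of the other polygon which correspond to the two neighbouring corners at the same vertex of $Y$. Since the valence is odd, all six corners lying over a vertex of $Y$ are identified. Thus $S$ has $4m-2$ vertices, Euler characteristic $6-8m$, and genus $4m-2$.

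The 1-skeleton of $S$ is a spine for the complement of two discs. As $\cl_P(g_1) \leq 4m-2$, there is a homomorphism from its fundamental group to $P$ taking the two boundary loops to $g_1$ and $1$. Realising this homomorphism by labels on the edges, we obtain $p_e$ for which $A$ is conjugate to $g_1$ and $B=1$. After conjugating $\beta$ by a diagonal automorphism, we may suppose that $\beta = \theta\iota D(g_1,1)$.

The block sum $\beta * D(g_3,\ldots,g_l)$ is a product of $m$ commutators in $W_l$. As $l \geq 3$, it follows that $D(g_1,1,g_3,\ldots,g_l)$ has commutator length at most $m + \|\theta\| + \|\iota\| \leq m+9$. By Lemma \ref{lem:wreath}(i) it differs from $D(g,1,\ldots,1)$ by one commutator.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $Q$ be the preimage of the $(2,3,7)$ triangle group in $\widetilde{SL}_2(\bR)$. By \cite[\S 3]{Milnor75} it has the presentation
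$$Q = \langle \gamma_1,\gamma_2,\gamma_3 \mid \gamma_1^2 = \gamma_2^3 = \gamma_3^7 = \gamma_1\gamma_2\gamma_3 \rangle,$$
in which $z = \gamma_1\gamma_2\gamma_3$ generates the centre of $\widetilde{SL}_2(\bR)$. The presentation shows that $Q$ is perfect and is generated by $\gamma_2$ and $\gamma_3$. The translation number is a homogeneous quasimorphism which does not vanish on $z$, so $s := \scl_Q(z)$ is positive. Let $P$ be a free cover of rank two and put $l = n-2 \geq 3$.

Given $h$, let $k = \lfloor h/s \rfloor + 1$. Then $\scl_Q(z^k) > h$, so $E(z^k,h)$ does not virtually split by Lemma \ref{lem:MW}. Choose $\zeta \in P$ lifting $z^k$, and put $t = u_1\zeta$. Lifting a shortest product of commutators, choose $g \in P$ with $\rho(g) = z^{k(n-1)}$ and
$$\cl_P(g) = \cl_Q(z^{k(n-1)}).$$
The ratio $\cl_P(g)/h$ tends to $n-1$ as $h \to \infty$.

The automorphisms $D(\zeta^{n-1},1,\ldots,1)$ and $D(g,1,\ldots,1)$ differ by a unitriangular element of $W_1$. Lemmas \ref{lem:triangular} and \ref{lem:convert} and Proposition \ref{prop:ribbon} now give
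$$\cl_{\Aut(P_l,\rho)}(c_t) \leq \frac{\cl_P(g)}{n} + C_n,$$
for a constant $C_n$ independent of $h$. The right-hand side is asymptotic to $\frac{n-1}{n}h$, so is at most $h$ for large $h$. By Lemma \ref{lem:dominate}, $E(z^k,h)$ is then dominated by an extension of $\Gamma_h$ by $P_l \cong F_n$, and this extension cannot virtually split.
\end{proof}

\begin{rem}\label{rem:sharp}
For this $Q$ and large $k$, the extension $E(z^k,1)$ has trivial outer action and $o = 0$, but does not virtually split. By the theorem of Bestvina--Feighn--Handel quoted in the introduction, no free-by-surface group dominates it. So the two handles in Theorem \ref{thm:B} cannot be replaced by one.
\end{rem}

\section{The determinant and the homological obstruction}\label{sec:det}

Let $N$ be free with basis $x_1, \ldots, x_n$. For $\alpha \in \Aut(N)$, let $J(\alpha)$ be the matrix of Fox derivatives $\partial \alpha(x_i)/\partial x_j$ \cite{Fox}, with entries mapped to $\bZ[H_1(N)]$. The chain rule gives $J(\alpha\beta) = \alpha_*(J(\beta))J(\alpha)$. Thus $\det J(\alpha)$ is a unit, and so is a sign times an element $\lambda(\alpha)$ of $H_1(N)$. The sign is the determinant $\det\alpha$ of the action on $H_1(N)$. Writing $H_1(N)$ additively, we have
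\begin{equation}\label{eq:crossed}
\lambda(\alpha\beta) = \lambda(\alpha) + \alpha_*\lambda(\beta).
\end{equation}
This crossed homomorphism is well known; compare \cite{Morita}.

For an inner automorphism $c_g$, the matrix has entries $g\delta_{ij} + (1-x_i)\partial g/\partial x_j$. By the identity $\sum_j (\partial g/\partial x_j)(x_j-1) = g-1$, its determinant is $g^{n-1}$. Hence
\begin{equation}\label{eq:inner}
\lambda(c_g) = (n-1)[g].
\end{equation}

\begin{prop}\label{prop:necessary}
If $E$ is dominated by an extension $G$ of $\Gamma_h$ by $F_n$, then $(n-1) \cdot o(E) = 0$.
\end{prop}
\begin{proof}
Lifts to $G$ of the generators of $\Gamma_h$ act on $F_n$ by automorphisms which satisfy $\prod_i[\alpha_i,\beta_i] = c_{\tilde q}$, where $\tilde q$ represents $o(G)$. By (\ref{eq:crossed}), the reduction of $\lambda$ to $H_1(F_n)_{\Gamma_h}$ is a homomorphism on the group which they generate. It therefore vanishes on $c_{\tilde q}$, and (\ref{eq:inner}) gives $(n-1) \cdot o(G) = 0$. The surjection $G \to E$ takes $o(G)$ to $o(E)$.
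\end{proof}

For a free cover $\rho : N \to Q$ we obtain a homomorphism
$$\tau = (\det, \rho_*\lambda) : \Aut(N,\rho) \lra \{\pm 1\} \times H_1(Q).$$
Changing the basis by an automorphism $\beta$ changes $\lambda(\alpha)$ by $\alpha_*\lambda(\beta) - \lambda(\beta)$, so $\tau$ does not depend on the basis. It is also unchanged when $\alpha$ is extended by the identity on a further free factor. It is trivial on transvections, and on the automorphism $u_1 \mapsto (u_1^{\pm1})^p$ it takes the value $(\pm 1, -[\rho(p)])$.

\begin{lem}\label{lem:second}
Let $P$ and $P'$ be free covers of $Q$, with $P$ of rank $r$. Identify $P' * P$ with $P'_r$ by choosing a frame over $P'$. If $\varepsilon \in \Aut(P,\rho)$ and $\tau(\varepsilon)$ is trivial, then the element $\varepsilon' = \id * \varepsilon$ of $W_r(P')$ has finite norm.
\end{lem}
\begin{proof}
Given a basis $(x_i)$ of $P$ and elements $p_i \in P'$ with $\rho(p_i) = \rho(x_i)$, the elements $v_i = x_ip_i^{-1}$ form a frame over $P'$. Changing the choice of one $p_i$ is a transvection of this frame. Replacing $(x_i,p_i)$ by $(x_ix_j,p_ip_j)$ replaces $v_i$ by $v_i \cdot p_iv_jp_i^{-1}$, which is also a transvection. Replacing $(x_i,p_i)$ by $(x_i^{-1},p_i^{-1})$ replaces $v_i$ by $(v_i^{-1})^{p_i}$, and this automorphism is conjugate in $W_r(P')$ to $u_1 \mapsto (u_1^{-1})^{p_i}$.

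By Nielsen's theorem, a sequence of such moves leads from the frame $(x_ip_i^{-1})$ to its image $(\varepsilon(x_i)p_i^{-1})$ under $\varepsilon'$. Transvections vanish in the abelianisation of $W_{r+1}(P')$, so there $\varepsilon'$ agrees with $u_1 \mapsto (u_1^{\pm1})^p$ for some $p \in P'$. As $\tau(\varepsilon')$ is trivial, the sign is positive and $\rho(p) \in [Q,Q]$. Thus $p \in [P',P'] \cdot \ker\rho$, and by Lemma \ref{lem:triangular} the automorphism $D(p,1,\ldots,1)$ also vanishes in the abelianisation.
\end{proof}

\section{Triangular arrays and proof of Theorem \ref{thm:B}}\label{sec:B}

\subsection{The quadratic estimate}

The array in the next proof is a truncated free-group version of the honeycomb of lines associated to a triple of flags in \cite[\S 9]{FG} and \cite[\S 1.1]{GK}.

\begin{prop}\label{prop:array}
Let $j, \kappa \geq 1$, and let $g_1, \ldots, g_j \in P$ each have commutator length at most $\kappa$. Then $D(g_1, \ldots, g_j,1,\ldots,1) \in W_{2j+3\kappa}$ has norm at most $18$.
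\end{prop}
\begin{proof}
Put $K = 3\kappa$, $L = 2j$ and $l = K+L$. Suppose given elements $p_{k,i} \in P$, for $1 \leq k \leq K$ and $1 \leq i \leq l$, such that
\begin{equation}\label{eq:rows}
p_{k,i} = 1 \text{ for } i > L, \qquad p_{k,1}p_{k,2}\cdots p_{k,L} = 1 \text{ for all } k.
\end{equation}
Let $\bar p_i = p_{1,i}p_{2,i}\cdots p_{K,i}$. We will show that $\|D(\bar p_1, \ldots, \bar p_l)\| \leq 18$.

Define an array of elements of $\ker\rho$ by $x_{0,i} = u_i$ and
\begin{equation}\label{eq:array}
x_{k,i} = (x_{k-1,i})^{p_{k,i}} \cdot x_{k-1,i+1} \qquad (1 \leq k \leq K,\ 1 \leq i \leq l-k).
\end{equation}
Its last row has $L$ entries. Adjoining the left or the right side of the array to this row gives the two $l$-tuples
\begin{align*}
\Lambda &= (x_{0,1}, \ldots, x_{K-1,1},\ x_{K,1}, \ldots, x_{K,L}),\\
R &= (x_{K,1}, \ldots, x_{K,L},\ x_{K-1,L+1}, \ldots, x_{0,l}).
\end{align*}
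We make three comparisons.

First, induction on $k$ gives $x_{k,i} = s \cdot u_{k+i}$ with $s \in \ker\rho \cap \langle P, u_1, \ldots, u_{k+i-1} \rangle$. So $\Lambda$ is a frame, and is unitriangular over $u$.

Second, induction on $k$ also gives $x_{k,i} = u_i^{p_{1,i} \cdots p_{k,i}} \cdot s$ with $s \in \ker\rho \cap \langle P, u_{i+1}, \ldots, u_l \rangle$. So $R$ is a frame, and is unitriangular over $\bar u := (u_1^{\bar p_1}, \ldots, u_l^{\bar p_l})$ for the reversed order.

Third, let $X_k$ be the subgroup generated by $P$ and the $k$th row. Rewriting (\ref{eq:array}) as $x_{k-1,i+1} = (x_{k-1,i}^{-1})^{p_{k,i}} \cdot x_{k,i}$ and using induction on $i$, we find that
$$x_{k-1,i+1} = s \cdot \big(x_{k-1,1}^{(-1)^i}\big)^{p_{k,1} \cdots p_{k,i}} \cdot s' \quad\text{with}\quad s,s' \in \ker\rho \cap X_k.$$
In particular $X_{k-1} = \langle X_k, x_{k-1,1} \rangle$. For the last entry of the row we have $i = l-k \geq L$, so the conjugating element is trivial by (\ref{eq:rows}). It follows that $R$ is unitriangular over a frame
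$$\Lambda' = (x_{K,1}, \ldots, x_{K,L},\ x_{K-1,1}^{\pm 1}, \ldots, x_{0,1}^{\pm1}),$$
in which the signs depend only on $K$ and $L$.

The automorphism taking $\Lambda$ to $\Lambda'$ is conjugate in $W_l$ to a signed permutation $\mu$ of the standard frame, and $\mu$ depends only on $K$ and $L$. Each of $d(u,\Lambda)$, $d(\Lambda',R)$ and $d(R,\bar u)$ is at most $3$ by Lemma \ref{lem:triangular}. Hence
$$d(u,\bar u) \leq \|\mu\| + 9 \quad\text{and}\quad \|\mu\| \leq d(u,\bar u) + 9.$$
Applying the second inequality with all $p_{k,i} = 1$ gives $\|\mu\| \leq 9$. The first then gives $\|D(\bar p_1, \ldots, \bar p_l)\| = d(u,\bar u) \leq 18$ for every choice satisfying (\ref{eq:rows}).

Finally, write $g_i = [y_1,y'_1] \cdots [y_\kappa,y'_\kappa]$. Fill column $2i-1$ with the $\kappa$ consecutive triples $(y_a,\ y'_a,\ y_a^{-1}y_a'^{-1})$, and set $p_{k,2i} = p_{k,2i-1}^{-1}$. Then (\ref{eq:rows}) holds, $\bar p_{2i-1} = g_i$, and $\bar p_{2i} = 1$. So $D(\bar p_1, \ldots, \bar p_l)$ is conjugate to $D(g_1, \ldots, g_j,1,\ldots,1)$ by a permutation.
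\end{proof}

\begin{cor}\label{cor:copies}
Let $\delta = D(p_1, \ldots, p_e) \in W_e$, and suppose that $\cl_Q(\rho(p_1 \cdots p_e)) \leq \kappa$ with $\kappa \geq 1$. Then $\cl_{W_{ej}}(\delta^{*j}) \leq 22$ for all $j \geq 42\kappa+2$.
\end{cor}
\begin{proof}
Divide the $j$ blocks into $j' = \lfloor j/4 \rfloor$ groups, each having between four and seven members. Apply Lemma \ref{lem:wreath}(i) to all the groups at once. At the cost of one commutator and a conjugation, this replaces $\delta^{*j}$ by $D(g_1, \ldots, g_{j'},1,\ldots,1)$, where each $g_i$ is a power of $p_1 \cdots p_e$ with exponent at most seven. We may write $g_i = g_i'r_i$ with $\cl_P(g'_i) \leq 7\kappa$ and $\rho(r_i) = 1$. As $ej \geq 2j' + 21\kappa+1$, Proposition \ref{prop:array} and Lemma \ref{lem:triangular} apply inside $W_{ej}$. They bound the contributions of the $g'_i$ and of the $r_i$ by $18$ and $3$ respectively.
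\end{proof}

\subsection{Models}

We turn to Theorem \ref{thm:B}. The condition is necessary by Proposition \ref{prop:necessary}. If $o(E)$ has infinite order then no $n \geq 2$ satisfies it, so suppose that $o(E)$ has finite order $e$. We must realise every sufficiently large $n \equiv 1 \pmod e$.

Choose the lifts $\bar a_1, \bar b_1, \bar a_2, \bar b_2$ to centralise $Q$. The action of $\Gamma_h$ on $H_1(Q)$ factors through the group $\Gamma_{h-2}$ of the remaining handles. Let $I$ be the kernel of $H_1(Q) \to H_1(Q)_{\Gamma_h}$, so that $e[q] \in I$.

\begin{defn}
A \emph{model} consists of a free cover $\rho : P \to Q$ of rank at least two, an element $\tilde q \in \rho^{-1}(q)$, and, for $3 \leq i \leq h$, lifts $\alpha_i, \beta_i \in \Aut(P)$ of conjugation by $\bar a_i, \bar b_i$. Its \emph{error} is
$$\varepsilon := c_{\tilde q} \cdot \Phi^{-1}, \qquad\text{where}\quad \Phi = [\alpha_3,\beta_3] \cdots [\alpha_h,\beta_h].$$
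\end{defn}

As $\Phi$ lifts $c_q$, the error lies in $\Aut(P,\rho)$. By Lemma \ref{lem:dominate}, it is enough to find a model of rank $n$ whose error is a product of two commutators in this group.

A model can be enlarged by a generator $u$ with $\rho(u)=1$. We keep $\tilde q$, and extend each $\alpha_i$ and $\beta_i$ so that it conjugates $u$ by some chosen element of $P$. The new error restricts to $\varepsilon$ on $P$ and sends $u$ to $u^p$ for a unique $p \in P$. We call $[\rho(p)] \in H_1(Q)$ the \emph{weight} of $u$. The Fox matrix of the new error is block triangular, so the enlargement subtracts this weight from the second component of $\tau(\varepsilon)$.

\begin{lem}\label{lem:weight}
The weight of $u$ can be any element of $-[q] + I$. Hence $e$ generators can be adjoined with any prescribed total weight in $I$.
\end{lem}
\begin{proof}
If $\alpha$ preserves $P$, lifts an automorphism of $Q$, and sends $u$ to $u^p$ with $p \in P$, put $\xi(\alpha) = [\rho(p)]$. Then $\xi(\alpha\beta) = \xi(\alpha) + \alpha_*\xi(\beta)$. Both $c_{\tilde q}$ and $\Phi$ act trivially on $H_1(Q)$, so the weight is $-[q] - \xi(\Phi)$.

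The values $\xi(\alpha_i)$ and $\xi(\beta_i)$ are arbitrary. They form a cellular 1-cochain on $\Sigma_{h-2}$ with local coefficients $H_1(Q)$, and $\xi(\Phi)$ is the value of its coboundary on the 2-cell. By Poincar\'e duality the possible values form the kernel $I$ of the map to the coinvariants. The last statement follows since $e[q] \in I$.
\end{proof}

\begin{lem}\label{lem:model}
There is a model of rank $r \equiv 1 \pmod e$ for which $\tau(\varepsilon)$ is trivial.
\end{lem}
\begin{proof}
Let $\mathbf{g}$ be a finite generating tuple of $Q$, and let $\mathbf{1}$ be a tuple of identity elements of the same length. For any $\varphi \in \Aut(Q)$, both $(\mathbf{g},\mathbf{1})$ and $(\varphi(\mathbf{g}),\mathbf{1})$ are Nielsen equivalent to $(\mathbf{g},\varphi(\mathbf{g}))$. Thus every automorphism of $Q$ lifts to the free cover defined by $(\mathbf{g},\mathbf{1})$. After adjoining further generators, we obtain a model of rank $r \equiv 1 \pmod e$.

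Its error has determinant $1$. By (\ref{eq:crossed}) and (\ref{eq:inner}), the second component of $\tau(\varepsilon)$ is congruent to $(r-1)[q]$ modulo $I$, and so lies in $I$. By Lemma \ref{lem:weight} we can cancel it by adjoining $e$ more generators.
\end{proof}

\subsection{Two commutators}\label{sec:two}

Fix a model $P$ as in Lemma \ref{lem:model}, with basis $x_1, \ldots, x_r$ and error $\varepsilon$. Fix also a way of adjoining a batch of $e$ generators with total weight zero. For integers $j$ and $j'$, to be taken large, adjoin $50j+51j'$ identical batches. The resulting model is $P_l$ with $l = e(50j+51j')$, and its error has the form
$$\Theta = \hat\varepsilon \cdot \delta^{*(50j+51j')}.$$
Here $\hat\varepsilon$ acts by $\varepsilon$ on $P$ and fixes every $u_i$, while $\delta = D(p_1, \ldots, p_e)$ satisfies $\rho(p_1 \cdots p_e) \in [Q,Q]$ and does not depend on $j$ or $j'$.

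The factor $\hat\varepsilon$ does not lie in $W_l(P)$, so we introduce a second free cover
$$P' := \langle x_1u_1, \ldots, x_ru_r \rangle.$$
We have $P_r = P' * P$, and the $u_i$ form a frame over $P'$ as well as over $P$. Let $\varepsilon' \in W_r(P')$ be the automorphism which acts by $\varepsilon$ on $P$ and fixes $P'$. It has finite norm by Lemma \ref{lem:second}. The automorphism $\theta = \varepsilon'^{-1}\hat\varepsilon$ fixes $P$, and
$$\theta(u_i) = \varepsilon^{-1}(x_i)^{-1}x_i \cdot u_i \qquad (1 \leq i \leq r),$$
so it is a unitriangular element of $W_r(P)$.

Choose $\kappa \geq 1$ bounding $\cl_Q(\rho(p_1^d \cdots p_e^d))$ for $d = 50$ and $d=51$, and suppose that
\begin{equation}\label{eq:j0}
j, j' \geq j_0 := \max\{42\kappa+2,\ (r+1)(\|\varepsilon'\|+1)\}.
\end{equation}
Arrange the $u_i$ into $50$ blocks of size $ej$ followed by $51$ blocks of size $ej'$. The first block contains $u_1, \ldots, u_{r+1}$. Let $\sigma$ permute the first family of blocks by $\sigma_{50}$ and the second by $\sigma_{51}$. It fixes the first block, and so belongs to both $W_l(P)$ and $W_l(P')$. We factor the error as
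\begin{equation}\label{eq:factor}
\Theta = \big(\varepsilon'\sigma^{-1}\big) \cdot \big(\sigma\,\theta\,\delta^{*(50j+51j')}\big).
\end{equation}

The first factor lies in $(W_{ej}(P') \wr S_{50}) \times (W_{ej'}(P') \wr S_{51})$. Its components are $\sigma_{50}^{-1} \cdot (\varepsilon',1,\ldots,1)$ and $\sigma_{51}^{-1}$. Lemma \ref{lem:wreath}(ii), with $H = W_{r+1}(P')$, together with (\ref{eq:j0}) shows that $\varepsilon'$ has commutator length at most $2$ in $W_{ej}(P')$. Both components are therefore commutators by Lemma \ref{lem:wreath}(iii).

The second factor lies in $(W_{ej}(P) \wr S_{50}) \times (W_{ej'}(P) \wr S_{51})$. Its components are
$$\sigma_{50} \cdot (\theta\delta^{*j}, \delta^{*j}, \ldots, \delta^{*j}) \quad\text{and}\quad \sigma_{51} \cdot (\delta^{*j'}, \ldots, \delta^{*j'}).$$
By Lemma \ref{lem:triangular} and Corollary \ref{cor:copies},
$$\cl_{W_{ej}(P)}\big(\theta \cdot (\delta^{50})^{*j}\big) \leq 3+22 = 25, \qquad \cl_{W_{ej'}(P)}\big((\delta^{51})^{*j'}\big) \leq 22.$$
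Again both components are commutators by Lemma \ref{lem:wreath}(iii).

Each factor of (\ref{eq:factor}) is thus a single commutator in $\Aut(P_l,\rho)$. It follows that $E$ is dominated by a free-by-surface group with kernel of rank
$$n = r + e(50j+51j').$$
Every integer which is at least $2450$ is a non-negative integer combination of $50$ and $51$. These ranks therefore include every $n \equiv 1 \pmod e$ with
\begin{equation}\label{eq:n0}
n \geq r + e(101j_0 + 2450).
\end{equation}
This completes the proof of Theorem \ref{thm:B}. \qed

\section{Applications}\label{sec:app}

\subsection{Proof of Corollary \ref{cor:C}}

Take $Q = \tilde\Gamma_2$, with central generator $z = [a_1,b_1][a_2,b_2]$, and take $E = E(z^k,2)$. Then $o(E) = 0$, so $e=1$. Let $P$ be free on the four generators of $Q$, and let $\zeta \in P$ be the product of two commutators which lifts $z$. With $\tilde q = \zeta^k$ this is a model. Its error is $\varepsilon = c_\zeta^k$, and $\tau(c_\zeta)$ is trivial by (\ref{eq:inner}).

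In Section \ref{sec:two} we then have $r=4$ and $\delta = D(\zeta^{-k})$, so we may take $\kappa = 102k$. The element $\varepsilon'$ is the $k$th power of an element of finite norm which does not depend on $k$. Thus $j_0$, and with it the bound (\ref{eq:n0}), is at most a constant times $k$. This gives a constant $C$ such that for every $n \geq Ck$ some extension $G$ of $\Gamma_2$ by $F_n$ dominates $E$.

The group $E$ is the central extension of $(Q/\langle z \rangle) \times \Gamma_2 = \Gamma_2 \times \Gamma_2$ by $\langle z \rangle$ with Euler class $\omega \times 1 + k(1 \times \omega)$. This class vanishes when pulled back to $E$, and hence to $G$. Let $f$ be the map from $G$ to the first factor, followed by an orientation-reversing automorphism of $\Gamma_2$. Then $f^*\omega = k \cdot \pi^*\omega$.

If $x \in H_2(G;\bR)$ satisfies $\pi_*x = [\Sigma_2]$, then $f_*x = k[\Sigma_2]$. Homomorphisms do not increase the Gromov norm, so
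\begin{equation}\label{eq:norm}
\|x\| \geq k\|[\Sigma_2]\| = 4k.
\end{equation}
An $m$-fold cover of $\Sigma_2$ has simplicial volume $4m$. A section over it would give, after division by $m$, such a class $x$ of norm at most $4$. So $G$ does not virtually split when $k \geq 2$. The same is then true of its restriction to any subgroup of finite index, and $\Gamma_h$ occurs as a subgroup of index $h-1$ in $\Gamma_2$. \qed

\subsection{The Gromov norm of the transfer}

The first assertion of Section \ref{sec:norm} is (\ref{eq:norm}). The transfer followed by $\pi_*$ is multiplication by $1-n$ \cite{BG}, so the transfer of $[\Sigma_2]$ has norm at least $4k(n-1)$. Taking $k = \lfloor n/C \rfloor$ gives the second assertion.

\subsection{Bundles of 3-manifolds}

Brendle--Broaddus--Putman \cite{BBP} proved that the homomorphism $\pi_0\mathrm{Diff}^+(M_n) \to \Out(F_n)$ is a split surjection. A surface is two-dimensional, so every homomorphism $\Gamma_h \to \pi_0\mathrm{Diff}^+(M_n)$ is the monodromy of a smooth bundle. Every free-by-surface group $G$ is therefore the fundamental group of a smooth $M_n$-bundle $X \to \Sigma_h$. A section of $X$ over a finite cover would virtually split $G$, so the assertions about sections in Section \ref{sec:3mfld} follow from Theorem \ref{thm:A} and Corollary \ref{cor:C}.

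Now take $G$ from Corollary \ref{cor:C} with $k=2$. Suppose that the bundle $X$ is isomorphic to $(\tilde\Sigma_2 \times M_n)/\Gamma_2$, for an action of $\Gamma_2$ on $M_n$ by homeomorphisms which preserves a Borel probability measure $\mathfrak{m}$. Given a singular simplex of $\Sigma_2$, lift it to $\tilde\Sigma_2$. Each point of $M_n$ then determines a horizontal singular simplex of $X$, depending continuously on that point. Pushing forward $\mathfrak{m}$ gives a compactly supported probability measure on the space of singular simplices of $X$. By invariance of $\mathfrak{m}$, it does not depend on the lift.

This defines a chain map from the real singular chains of $\Sigma_2$ to the measure chains of $X$. It does not increase norms, and its composition with the projection to $\Sigma_2$ sends each simplex to the corresponding Dirac measure. By L\"oh's theorem \cite{Loeh}, the natural map from real singular homology to measure homology is an isometric isomorphism for connected CW complexes. We thus obtain a class in $H_2(X;\bR)$ of norm at most $4$ lying over $[\Sigma_2]$. Its image in $H_2(G;\bR)$ contradicts (\ref{eq:norm}).

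\end{document}
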